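# Competitive Screening with Many Types

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Rothschild–Stiglitz game, in which insurers simultaneously post menus of contracts. Dasgupta and Maskin proved that a mixed-strategy equilibrium exists with two risk types. We prove that a symmetric equilibrium exists for every distribution of risks, provided that consumers share a utility function. The result allows any number of firms and loss states, wealth effects, and hidden prevention, and it holds under every rule for breaking ties between firms. The proviso cannot be dropped: we construct a three-type market in which, with ties split equally, there is no equilibrium in pure or mixed strategies for any number of firms. In a duopoly, a density of risks restores existence for arbitrary utility functions.

## 1 Introduction

Firms compete for privately informed customers by posting menus in insurance (Rothschild and Stiglitz, 1976), labor markets (Miyazaki, 1977), credit (Bester, 1985), and health exchanges (Handel, Hendel and Whinston, 2015). The basic model of these markets can lack a pure-strategy equilibrium, and with a continuum of types it typically does (Riley, 1979). Dasgupta and Maskin (1986b) showed that randomization restores existence when there are two risk types. To our knowledge, whether their theorem extends to general type distributions has remained open. We show that it does when consumers differ in their risks, and that it can fail when they also differ in their attitudes to risk.

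The game is the standard one. Identical firms simultaneously post menus of exclusive contracts. A consumer privately learns her type and takes the contract she likes best. If several firms make equally good offers, a fixed rule, such as equal splitting, allocates her among them.

The difficulty lies in the ties. Under adverse selection, a firm that is tied with a rival wants to win some of the tied types and lose others. A price cut attracts both groups. With many types, the two groups can be interleaved within a single menu, and with several kinds of loss the types have no natural order.

We resolve the difficulty with one deviation, which works for every menu. The firm returns a small share of its realized profit to the consumer, state by state, measured in units of utility. Each type's utility from each contract then changes in proportion to the expected profit she generates on it. The firm wins the ties it wants to win and loses those it wants to lose. We deduce that a symmetric equilibrium exists for every type distribution, and that the set of symmetric equilibria does not depend on the tie-breaking rule.

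This deviation requires a common utility function. When utility functions differ, we prove existence for two firms if risks have a density. We then apply the model to a market with three types and three standardized plans, and show that it has no equilibrium at all. The same is true of a corresponding insurance market with concave expected utility. Thus mixed strategies are not a general remedy for the nonexistence problem.

Our paper belongs to the literature on Nash equilibrium in screening markets. Besides Dasgupta and Maskin (1986b), Rosenthal and Weiss (1984) construct a mixed equilibrium of a two-type labor market, and Farinha Luz (2017) characterizes the unique symmetric equilibrium of the two-type insurance game. Other work obtains existence by changing the game or the solution concept (Wilson, 1977; Netzer and Scheuer, 2014; Azevedo and Gottlieb, 2017). The closest general results restrict how ties are broken. Simon and Zame (1990) and, for menu games, Carmona and Fajardo (2009) prove existence when the rule is determined as part of the equilibrium. Our results show that this freedom is unnecessary with a common utility function and can be necessary without one. Monteiro and Page (2008) study catalog competition among possibly different sellers. They prove existence when a tie goes to the seller who values the sale most, and show by example that equal splitting can destroy it. In our example the firms are identical and the failure is due to selection.

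Our proofs use several earlier ideas. Taking limits of finite games and securing payoffs by small deviations follows Dasgupta and Maskin (1986a), Simon and Zame (1990), and Reny (1999). Proving existence by showing that ties are immaterial follows the treatment of private-value auctions by Jackson and Swinkels (2005). Our deviation adapts the profit-participation pricing that Madarász and Prat (2017) use for a monopolist with a misspecified model. Sharing *realized* profit in *utility* units is what lets it handle wealth effects and type-dependent costs. Finally, the force behind our nonexistence result resembles the one in the auction example of Jackson, Simon, Swinkels and Zame (2002).

### 1.1 An Example

A consumer has wealth 100 and utility $\sqrt{\cdot}$. She loses everything with a privately known probability $p$. Suppose that two firms both offer the following menu.

| Contract | Consumption (no loss, loss) | Utility | Profit | Chosen by |
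|---|---|---|---|---|
| None | $(100,0)$ | $10-10p$ | $0$ | $p\le 1/5$ |
| Partial | $(81,16)$ | $9-5p$ | $19-35p$ | $1/5\le p\le 3/5$ |
| Full | $(36,36)$ | $6$ | $64-100p$ | $p\ge 3/5$ |

Every type is tied between the firms. The profitable types are those in $[1/5,19/35)$ and $[3/5,16/25)$. Each interval is followed by unprofitable types, so no price cut can pick out the profitable ones.

Now let one firm change the square roots of consumption to $(9+19\varepsilon,\,4-16\varepsilon)$ in the partial contract and to $(6+64\varepsilon,\,6-36\varepsilon)$ in the full contract. In each state, it has added $\varepsilon$ times its realized profit to the consumer's utility. Expected utilities become
$$9-5p+\varepsilon(19-35p)\qquad\text{and}\qquad 6+\varepsilon(64-100p).$$
Each utility line has tilted around its own break-even risk. For small $\varepsilon$, any given profitable type strictly prefers the deviating firm, and any given unprofitable type strictly prefers its rival.

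The deviation also sorts types within the menu. Type $3/5$ was indifferent between the partial contract, with profit $-2$, and the full contract, with profit $4$. She now strictly prefers the full one. Nothing in this calculation depends on the number of contracts or the distribution of $p$.

## 2 Theory

**Preliminaries.** There is a finite set $S$ of verifiable states. A contract $t\in\mathbb R^S$ specifies the net transfer from the firm to the consumer in each state, and $t=0$ means no trade. Contracts belong to a nonempty compact set $X$, which we assume is solid.

**Definition 1** (Solid Set). $X$ is solid if $t\in X$ and $\lambda\in[0,1]^S$ imply $(\lambda_st_s)_{s\in S}\in X$.

Every box containing $0$ is solid. So is the textbook two-state set, with a nonnegative premium, a nonnegative net benefit, and no overinsurance.

The consumer's type $\theta$ has a Borel distribution $P$ on a compact metric space $\Theta$. She chooses a hidden action $e$, such as prevention effort, from a compact metric space $E$. Pure adverse selection is the case in which $E$ is a single point. State $s$ has probability $p_s(\theta,e)$. Her utility and the firm's profit are
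$$U(\theta,t,e)=\sum_s p_s(\theta,e)\,u_s(\theta,t_s)-k(\theta,e),\qquad \pi(\theta,t,e)=-\sum_s p_s(\theta,e)\,t_s .$$
The functions $p_s$, $u_s$ and $k$ are jointly continuous, and $u_s$ is strictly increasing in the transfer. In the textbook model, $u_s(\theta,t_s)=u(w_s+t_s)$, where $w_s$ is wealth in state $s$.

**Menus and Ties.** There are $N\ge2$ firms. A menu is a compact subset of $X$ that contains $0$ and at most $K$ other contracts, where $K\in\{1,2,\dots,\infty\}$. The value $K=\infty$ imposes no restriction. The set $\mathcal M$ of menus carries the Hausdorff metric.

Let $V(\theta,M)$ be the maximum of $U(\theta,\cdot,\cdot)$ on $M\times E$. Let $\overline\pi(\theta,M)$ and $\underline\pi(\theta,M)$ be the largest and smallest profits among the maximizers. As usual, a consumer who is indifferent *within* a firm's menu follows that firm's recommendation, so the firm earns $\overline\pi$.

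A *tie-breaking rule* is a Borel function $r$ that assigns to each $(\theta,M_1,\dots,M_N)$ a probability distribution over the firms that maximize $V(\theta,M_i)$. *Equal splitting* assigns the uniform distribution. Firm $i$'s payoff is
$$\int r_i(\theta,M_1,\dots,M_N)\,\overline\pi(\theta,M_i)\,dP(\theta).$$
An equilibrium is a Nash equilibrium in mixed strategies. It is symmetric if all firms use the same $\sigma\in\Delta(\mathcal M)$.

**Profit Sharing.** Our main result concerns markets in which private information is about risk.

**Definition 2** (Common Utility). Consumers have a common utility function if $u_s(\theta,\cdot)=u_s(\cdot)$ does not depend on $\theta$, and there is $\kappa>0$ such that $u_s(x)-u_s(x')\ge\kappa(x-x')$ for all $s$ and all feasible transfers $x>x'$.

The slope bound holds whenever $u_s$ is concave and strictly increasing on an open interval containing the feasible transfers. Types may still differ arbitrarily in their loss distributions, prevention technologies, and prevention costs.

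For $0<\varepsilon\le\kappa$ and $t\in X$, define $t^\varepsilon$ by
$$u_s(t_s^\varepsilon)=u_s(t_s)-\varepsilon t_s .$$
The right side lies between $u_s(0)$ and $u_s(t_s)$. Hence $t_s^\varepsilon$ exists and lies between $0$ and $t_s$, so that $t^\varepsilon\in X$. The map $t\mapsto t^\varepsilon$ is continuous, fixes $0$, and satisfies $|t_s^\varepsilon-t_s|\le\varepsilon|t_s|/\kappa$. Thus $M^\varepsilon=\{t^\varepsilon:t\in M\}$ is a menu whenever $M$ is. Taking expectations gives
$$U(\theta,t^\varepsilon,e)=U(\theta,t,e)+\varepsilon\,\pi(\theta,t,e)\quad\text{for all }\theta,t,e.\tag{1}$$

**Proposition 1** (Profit Sharing). *Suppose consumers have a common utility function. For every $\theta$ and $M$, as $\varepsilon\downarrow0$,*

*(i) $V(\theta,M^\varepsilon)=V(\theta,M)+\varepsilon\,\overline\pi(\theta,M)+o(\varepsilon)$;*

*(ii) $\underline\pi(\theta,M^\varepsilon)\to\overline\pi(\theta,M)$.*

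By part (i), the modified menu is more attractive to profitable types and less attractive to unprofitable ones. By part (ii), the modification costs nothing in the limit, even if the consumer resolves her indifference within the menu against the firm.

**Equilibrium.** A firm can therefore obtain for itself whatever the most favorable tie-breaking rule would give it. Not all firms can have their way at the same tie, which suggests the following property.

**Definition 3** (Tie-Free Strategy). A mixed strategy $\sigma$ is tie-free if, for $P$-almost every $\theta$ and every number $v$,
$$\sigma\{M: V(\theta,M)=v,\ \overline\pi(\theta,M)\neq0\}=0 .$$

When all firms use a tie-free strategy, ties can occur, but almost surely the tied firms earn zero on the type concerned.

**Proposition 2** (Existence and Invariance). *Suppose consumers have a common utility function. For every $N$, $K$ and $P$:*

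*(i) a symmetric equilibrium exists under every tie-breaking rule;*

*(ii) every symmetric equilibrium is tie-free, and it remains an equilibrium, with the same payoffs, under every other rule;*

*(iii) suppose $P^n\to P$ weakly, and $\mathcal M^n\subseteq\mathcal M$ are closed sets such that every menu is a limit of menus $M^n\in\mathcal M^n$. Let $\sigma^n$ be a symmetric equilibrium, under some rule, of the game with types $P^n$ and strategies $\mathcal M^n$. Then every weak limit point of $(\sigma^n)$ is tie-free and is a symmetric equilibrium of the original game under every rule.*

To see the idea, take a limit of equilibria of finite games. By Proposition 1, each firm's limiting payoff is at least what it would earn if every tie went its way. Yet the firms together cannot earn more than the profit available in the market. These two bounds are incompatible if a profitable type is tied, because each firm counts her as its own. They are also incompatible if an unprofitable type is tied, because each firm counts her as someone else's.

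**Remark 1.** Part (ii) extends a familiar property of the Rothschild–Stiglitz equilibrium: a symmetric pure equilibrium breaks even on almost every type. Part (iii) shows that the equilibria of models with finitely many types and menus, which can be computed, accumulate only at equilibria of the limiting market.

### 2.1 Heterogeneous Preferences

Consumers also differ in risk aversion (Smart, 2000; Cohen and Einav, 2007). A state-contingent payment is then worth different amounts of utility to different types, and (1) is unavailable. A duopoly nevertheless has an equilibrium if risks are continuously distributed.

Suppose there is no hidden action and $\theta=(p,\rho)$. Here $p\in\Delta(S)$ is the consumer's risk, and $\rho$, which lies in a compact metric space, determines her utility functions $u_s(\rho,\cdot)$.

**Proposition 3** (Duopoly). *Suppose that, conditional on $\rho$, the risk $p$ has a density on $\Delta(S)$. With two firms and equal splitting, a symmetric equilibrium exists.*

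The utility functions and the dependence between $p$ and $\rho$ are otherwise unrestricted. The density ensures that almost no type is indifferent between two different contracts, so total profit is continuous in the menus. With two firms, splitting every tie is worth the average of winning them all and losing them all. A firm can approximately secure either extreme.

## 3 Application: Standardized Plans

We now show that the assumption of a common utility function cannot be removed from Proposition 2. Consider an exchange on which each firm sets premiums for three standardized plans, $A$, $B$ and $C$. There are three types, and each buys at most one plan. The table gives each type's willingness to pay, followed by the cost of covering her.

| Type | Mass | Plan $A$ | Plan $B$ | Plan $C$ |
|---|---|---|---|---|
| 1 | 9 | 12, 1 | 0, 0 | 11, 1 |
| 2 | 1 | 12, 12 | 5, 5 | 0, 0 |
| 3 | 1 | 0, 0 | 5, 1 | 0, 0 |

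Premiums range from zero to the highest willingness to pay for the plan. Ties within a firm are resolved in its favor, and ties between firms are split equally. We call this the *plan market*.

The plan market is a reduced form of the following *insurance market*. The states are $0$ (no loss) and three perils $A,B,C$, with wealth $w_0=15$, $w_A=0$, $w_B=2$ and $w_C=1$. A contract charges a premium $q\in[0,12]$ in state $0$ and pays a benefit $y\in[0,1]$ for at most one peril. This contract set is compact and solid. There is no hidden action, and each type has a concave, strictly increasing utility of wealth.

| Type | Share | $(p_0,p_A,p_B,p_C)$ | Marginal utility of wealth |
|---|---|---|---|
| 1 | $27/47$ | $(1,1,0,1)/3$ | 12 below 1, 11 between 1 and 2, 1 above 2 |
| 2 | $18/47$ | $(1,12,5,0)/18$ | 1 |
| 3 | $2/47$ | $(1,0,1,0)/2$ | 5 below 3, 1 above 3 |

This market satisfies every hypothesis of Proposition 2 except the common utility function.

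**Proposition 4** (Nonexistence). *Under equal splitting, for every $N\ge2$:*

*(i) the plan market has no equilibrium, pure or mixed, symmetric or asymmetric;*

*(ii) for every $K\ge3$, including $K=\infty$, neither does the insurance market.*

Intuitively, competition drives plan $C$ to cost, leaving type 1 a surplus of 10. Plan $B$ pools types 2 and 3, and at its break-even premium it loses 2 on type 2. A firm can do better by also selling plan $A$ at a premium just below 2. It gains 9 on type 1 and loses 10 on type 2, but it no longer loses 2 on type 2 in plan $B$. So plan $A$ must sometimes be offered on such terms.

However, no premium for plan $A$ is optimal. Below 2, the firm wants to raise it, since taking types 1 and 2 from a rival who also sells plan $A$ is a net loss. At exactly 2, the firm ties with plan $C$ and gives up at least half of type 1, while remaining exposed to type 2. Profit sharing would break this tie in the firm's favor without attracting more of type 2. Here it is unavailable, because the two types value the benefit in plan $A$ equally although their risks differ.

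**Remark 2.** The restriction to one peril per contract can be replaced by a hidden action. Let $X$ be the box with premiums in $[0,12]$ and benefits capped at 12, 5 and 12 for perils $A$, $B$ and $C$. Type 1 privately chooses whether to be exposed to $A$ or $C$, type 2 chooses between $A$ and $B$, and type 3 is exposed to $B$. Their odds of a loss are $1/12$, $1$ and $1/5$. Let $k=0$, and let each $u_s(\theta,\cdot)$ be linear with the same slope as above. Choose population shares so that $P(\theta)p_0(\theta)$ is proportional to $9:1:1$. Measuring each benefit as a fraction of its cap, the proof of part (ii) applies, with $a$, $b$ and $c$ defined as maxima over the whole menu.

## 4 Conclusion

The existence theorem of Dasgupta and Maskin extends to every distribution of risks when consumers share a utility function. In that case, the rule for breaking ties between firms has no effect on the symmetric equilibria. When utility functions differ, a duopoly with a density of risks still has an equilibrium, but a market with three types may have none.

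Two cases with heterogeneous preferences remain open. Our counterexample has three perils, and we do not know whether one exists with a single peril and no hidden action. We also do not know whether Proposition 3 holds with three or more firms, where splitting ties equally need not be worth an average of winning and losing them all.

## 5 Appendix: Proofs

We use the following standard facts.

- The space $\mathcal M$ is compact, and $\Delta(\mathcal M)$ is weakly compact.
- By the maximum theorem, $V$ is continuous and the set of optimal pairs $(t,e)$ is upper hemicontinuous in $(\theta,M)$. Hence $\overline\pi$ is upper semicontinuous and $\underline\pi$ is lower semicontinuous. Both are bounded.
- Products of weakly convergent probability measures converge weakly. If $\nu^n\to\nu$ weakly and $f$ is bounded and lower semicontinuous, then $\liminf\int f\,d\nu^n\ge\int f\,d\nu$.
- Every finite symmetric game has a symmetric mixed equilibrium (Nash, 1951).

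**Proof of Proposition 1.** Fix $\theta$ and $M$, and drop them from the notation. By (1), the optimal pairs in $M^\varepsilon\times E$ are the images of the maximizers of $U+\varepsilon\pi$ on $M\times E$. Select any such maximizer $z_\varepsilon$ for each $\varepsilon$. Comparing it with the firm's preferred optimal pair in $M\times E$,
$$V+\varepsilon\overline\pi\ \le\ U(z_\varepsilon)+\varepsilon\pi(z_\varepsilon)\ =\ V(\theta,M^\varepsilon)\ \le\ V+\varepsilon\pi(z_\varepsilon).$$
Thus $\pi(z_\varepsilon)\ge\overline\pi$ and $U(z_\varepsilon)\to V$. Every limit point of $z_\varepsilon$ is therefore optimal in $M\times E$, so $\limsup\pi(z_\varepsilon)\le\overline\pi$. Hence $\pi(z_\varepsilon)\to\overline\pi$, and the display gives (i). Since the selection was arbitrary and $t^\varepsilon\to t$ uniformly, (ii) follows. ∎

### 5.1 Existence and Invariance

Suppose a firm offers $M$ and its rivals offer $M_{-i}$. Let $d=V(\theta,M)-\max_{j\ne i}V(\theta,M_j)$. Define its best-case and worst-case profits on type $\theta$ by
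$$h^+=\begin{cases}\overline\pi(\theta,M)&d>0\\ \max\{\overline\pi(\theta,M),0\}&d=0\\0&d<0,\end{cases}\qquad h^-=\begin{cases}\underline\pi(\theta,M)&d>0\\ \min\{\underline\pi(\theta,M),0\}&d=0\\0&d<0.\end{cases}$$
Under every rule, $h^-\le r_i\overline\pi\le h^+$. Given a strategy $\sigma$, let $H^\pm(M)$ be the expectation of $h^\pm$ when $\theta\sim P$ and the rivals independently use $\sigma$.

For a profile of menus, let $T(\theta,M_1,\dots,M_N)$ be the largest value of $\overline\pi(\theta,M_i)$ among the firms that maximize $V(\theta,M_i)$. Under every rule, total profit on type $\theta$ is at most $T$.

**Lemma 1.** *Consider symmetric equilibria $\sigma^n\to\sigma$ of games as in Proposition 2(iii), without assuming a common utility function. Suppose the average equilibrium payoff per firm converges to $G$. Then*
$$H^-(M)\le G\quad\text{for every }M\in\mathcal M,\qquad\text{and}\qquad NG\le\int T\,d(P\otimes\sigma^N).$$

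**Proof.** The function $(x,d)\mapsto\max\{x,0\}\mathbf 1_{d>0}+\min\{x,0\}\mathbf 1_{d\ge0}$ is lower semicontinuous, and it is continuous and nondecreasing in $x$. Since $\underline\pi$ is lower semicontinuous and $d$ is continuous, $h^-$ is jointly lower semicontinuous in the type and the menus.

Take $M^n\in\mathcal M^n$ with $M^n\to M$. Each firm's payoff in the $n$th equilibrium is at least the integral of $h^-$ with respect to $P^n\otimes\delta_{M^n}\otimes(\sigma^n)^{N-1}$. Taking limits gives the first claim.

Next, $T$ is upper semicontinuous. Indeed, along any convergent sequence of arguments we may pass to a subsequence on which the same firm attains $T$. That firm maximizes $V$ at the limit, and $\overline\pi$ is upper semicontinuous. Total payoffs in the $n$th equilibrium are at most $\int T\,d(P^n\otimes(\sigma^n)^N)$, and taking limits gives the second claim. ∎

**Proof of Proposition 2.** We begin with (iii). Pass to a subsequence along which $\sigma^n\to\sigma$ and the average payoff converges to some $G$.

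*Step 1. We show that $H^+(M)\le G$ for every $M$.* Fix $\theta$ and $M_{-i}$. We claim that $h^-$ evaluated at $M^\varepsilon$ converges to $h^+$ evaluated at $M$.

If $d\neq0$, the sign of $d$ is unchanged for small $\varepsilon$, and the claim follows from Proposition 1(ii). Suppose $d=0$. If $\overline\pi>0$, then by Proposition 1 the menu $M^\varepsilon$ wins outright for small $\varepsilon$, and $h^-\to\overline\pi$. If $\overline\pi<0$, it loses outright, and $h^-=0$. If $\overline\pi=0$, then $|h^-|\le|\underline\pi(\theta,M^\varepsilon)|\to0$. This proves the claim.

By bounded convergence and Lemma 1, $H^+(M)=\lim_{\varepsilon\downarrow 0} H^-(M^\varepsilon)\le G$.

*Step 2. We show that $\sigma$ is tie-free.* Write $h_i^+$ for firm $i$'s best-case profit at a profile of menus. Pointwise, $\sum_ih_i^+\ge T$. The two sides are equal when one firm wins outright. When several firms tie, the left side is the sum of the positive parts of their profits. On the other hand, Step 1 and Lemma 1 give
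$$\int\sum_ih_i^+\,d(P\otimes\sigma^N)=N\int H^+d\sigma\ \le\ NG\ \le\ \int T\,d(P\otimes\sigma^N).$$
Hence $\int H^+d\sigma=G$, and $\sum_ih_i^+=T$ almost everywhere.

The pointwise inequality is strict when all $N$ firms tie and all have positive profit. It is also strict when all tie and all have negative profit. So for $P$-almost every $\theta$, both events have $\sigma^N$-probability zero. For such a $\theta$ and any $v$, independence gives
$$\big(\sigma\{V=v,\ \overline\pi>0\}\big)^N=\big(\sigma\{V=v,\ \overline\pi<0\}\big)^N=0 .$$

*Step 3. We show that $\sigma$ is an equilibrium under every rule.* By Step 2 and Fubini's theorem, a firm that is tied with a rival almost surely has $\overline\pi=0$. Thus $r_i\overline\pi=h_i^+$ almost everywhere, and each firm earns $\int H^+d\sigma=G$ under every rule. A deviation to $M$ earns at most $H^+(M)\le G$. This proves (iii).

For (i), take $P^n=P$, and take increasing finite sets $\mathcal M^n$ whose union is dense. Under equal splitting, these games are finite and symmetric, so they have symmetric equilibria. A limit point exists by compactness, and (iii) applies.

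For (ii), apply (iii) and Step 3 to a constant sequence. ∎

### 5.2 Heterogeneous Preferences

**Proof of Proposition 3.**

*Step 1. We show that almost every type has a unique optimal contract in any given nonempty compact $M\subseteq X$.* Fix $\rho$. The function $f(p)=\max_{t\in M}\sum_sp_su_s(\rho,t_s)$ is convex on $\mathbb R^S$, so it is differentiable almost everywhere. Since $f$ is positively homogeneous, its points of nondifferentiability form a cone. They therefore meet $\Delta(S)$ in a null set.

Every optimal $t$ yields a subgradient $(u_s(\rho,t_s))_{s\in S}$ of $f$. Where $f$ is differentiable, this vector is unique, and it determines $t$ because each $u_s$ is strictly increasing. Integrating over $\rho$ proves the claim.

*Step 2. We construct a candidate equilibrium.* Suppose $(M_1^n,M_2^n)\to(M_1,M_2)$. By Step 1, almost every type has a unique optimal contract in $M_1\cup M_2$. Her optimal contracts in $M_1^n\cup M_2^n$ converge to it. By bounded convergence, the sum of the firms' payoffs is continuous on $\mathcal M^2$.

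Take symmetric equilibria $\sigma^n\to\sigma$ of finite games, as in the proof of Proposition 2(i). By continuity of the sum and symmetry, their payoffs converge to each firm's payoff $G$ at $(\sigma,\sigma)$. By Lemma 1, $H^-(M)\le G$ for every $M$.

*Step 3. We show that no deviation is profitable.* Fix $M$. Obtain $M_\varepsilon^\uparrow$ by multiplying every negative transfer in $M$ by $1-\varepsilon$. Obtain $M_\varepsilon^\downarrow$ by doing the same to every positive transfer. Both are menus because $X$ is solid, and both converge to $M$.

Fix a rival menu and a type with a unique optimal contract $t\in M$. Let $\pi$ be the profit on $t$. Under both modifications, $V\to V(\theta,M)$ and $\underline\pi\to\pi$. So if the type is not tied at $M$, both values of $h^-$ converge to the firm's actual profit on her. If she is tied, the actual profit is $\pi/2$, and there are three cases.

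- If $\pi>0$, then $t$ has a negative transfer in a state of positive probability. Hence $M_\varepsilon^\uparrow$ wins outright, and its $h^-$ converges to $\pi$. The $h^-$ of $M_\varepsilon^\downarrow$ is eventually nonnegative.
- If $\pi<0$, then $t$ has a positive transfer in a state of positive probability. Passing to $M_\varepsilon^\downarrow$ strictly lowers the utility of $t$. It does not raise the utility of any other contract, and those were strictly worse than $t$. Hence $M_\varepsilon^\downarrow$ loses outright, and its $h^-$ is 0. The $h^-$ of $M_\varepsilon^\uparrow$ has lower limit at least $\pi$.
- If $\pi=0$, both values converge to 0.

In every case, the average of the two values of $h^-$ has lower limit at least the actual profit. By Fatou's lemma, the payoff of $M$ against $\sigma$ is at most
$$\liminf_{\varepsilon\downarrow0}\tfrac12\big[H^-(M_\varepsilon^\uparrow)+H^-(M_\varepsilon^\downarrow)\big]\le G.\qquad∎$$

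### 5.3 Standardized Plans

Describe an action in the plan market by the surpluses that it offers. Let $a\in[0,12]$, $b\in[0,5]$ and $c\in[0,11]$ be 12, 5 and 11 minus the premiums of plans $A$, $B$ and $C$. The three types obtain
$$v_1=\max\{a,c\},\qquad v_2=\max\{a,b\},\qquad v_3=b .$$
Given the rivals' strategies, let $Q_\theta(v)$ be the firm's expected share of type $\theta$ when it offers her $v$. This function is nondecreasing. We add a superscript when the firm's identity matters. The firm's payoff is
$$9m\,Q_1(v_1)-v_2\,Q_2(v_2)+(4-b)\,Q_3(b),\qquad m=\begin{cases}11-a&a\ge c\\10-c&c>a.\end{cases}\tag{2}$$
The action $(0,0,0)$ guarantees a nonnegative payoff.

**Lemma 2.** *Fix a type, and let $\ell_i$ be the essential infimum of firm $i$'s offer $Y_i$ to her. Suppose there are $\delta>0$ and $y^*>\max_i\ell_i$ such that, for every $i$, $Q^i(Y_i)\ge\delta$ almost surely on $\{Y_i<y^*\}$. Then all the $\ell_i$ equal a common $\ell$, and every $Y_i$ has an atom at $\ell$. Moreover, with $\alpha_i=\prod_{j\ne i}\Pr(Y_j=\ell)>0$,*
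$$Q^i(\ell)=\alpha_i/N\qquad\text{and}\qquad\lim_{y\downarrow\ell}Q^i(y)=\alpha_i .$$

**Proof.** For $j\ne i$, we have $Q^i(y)\le\Pr(Y_j\le y)$. Applying this at values of $Y_i$ that approach or equal $\ell_i$ gives $\Pr(Y_j\le\ell_i)\ge\delta$. Hence $\ell_j\le\ell_i$ for all $i\neq j$. So the infima coincide, and each is an atom. The formulas follow from independence. ∎

**Proof of Proposition 4(i).** Suppose an equilibrium exists. Almost every action that a firm uses is a best reply.

*Step 1. We show that every firm sets $a<10$ with positive probability.* Suppose instead that the set $J$ of firms with $a\ge10$ almost surely is nonempty.

Then $b$ does not affect any firm's payoff from type 2. If $a\ge5$, this is because $v_2=a$. If $a<5$, the firm is outside $J$, and an offer of at most 5 never wins type 2. So each firm's $b$ almost surely maximizes $(4-b)Q_3(b)$. Call the maximum $g_i\ge0$.

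Suppose some $g_i>0$. Then firm $i$ and all its rivals offer $b<4$ with positive probability, so $g_j>0$ for every $j$. It follows that $b_j<4$ and $Q_3^j(b_j)\ge g_j/4$ almost surely. By Lemma 2, all firms have an atom at a common lowest offer $\ell<4$. A slightly higher offer multiplies profit by nearly $N$, a contradiction. Hence every $g_i=0$.

Now consider a firm in $J$. For $a\ge10$, we have $Q_1(a)\le Q_2(a)$. Indeed, if no rival offers type 1 more than $a$, then no rival offers type 2 more than $a$, and any rival tied for type 2 is also tied for type 1.

If $a\ge c$, then $m\le1$, so the firm's payoff is at most $9Q_2(a)-10Q_2(a)$. If $c>a$, then $m<0$, so its payoff is at most $-10Q_2(a)$. Since equilibrium payoffs are nonnegative, $Q_2(a)=0$ almost surely. Thus firms in $J$ almost never serve type 2. But with positive probability every firm outside $J$ sets $a<10$, and then type 2 goes to a firm in $J$. This is a contradiction.

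*Step 2. We show that $v_1\le10$ almost surely for every firm.* An action with $c>\max\{a,10\}$ and $Q_1(c)>0$ is not a best reply. It loses money on type 1, whereas setting $c=0$ earns a nonnegative amount on her, since $a<c\le11$, and changes nothing else.

By Step 1, with positive probability all firms set $a<10$. On that event, if any firm had $v_1>10$, type 1 would be served through an offer $c>\max\{a,10\}$. So almost surely on that event, every firm has $v_1\le10$. It follows that $Q_1^i(v)>0$ for every $i$ and every $v>10$. Therefore $c>\max\{a,10\}$ has probability zero.

Consequently, whenever $v_1$ or $v_2$ exceeds 10, both equal $a$. So $Q_1=Q_2>0$ above 10. An action with $a>10$ earns $(99-10a)Q_1(a)<0$ from types 1 and 2. Lowering $a$ to a number in $(10,a)$ and setting $c=0$ is strictly better. This proves the claim.

*Step 3. We show that at least two firms have $v_1=10$ almost surely.* Let $\ell_i$ be the essential infimum of firm $i$'s $v_1$.

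Suppose exactly one firm $i$ has $\ell_i=10$. When it sets $a<10$, it has $c=10$ and earns zero on type 1. Lowering $c$ to a number that is below 10, but above $a$ and every rival's $\ell_j$, earns a positive amount and changes nothing else. So firm $i$ sets $a=10$ almost surely, contradicting Step 1.

Suppose every $\ell_i<10$, and choose $y^*\in(\max_i\ell_i,10)$. From an action with $v_1<y^*$, firm $i$ can raise $c$ to $y^*$. This earns $9(10-y^*)Q_1^i(y^*)>0$ on type 1 and changes nothing else. Since $m\le11$, Lemma 2 applies. All firms therefore have an atom at a common lowest offer $\ell<10$.

Consider a best reply of firm $i$ with $v_1=\ell$. It earns $9m\alpha_i/N$ on type 1, while raising $c$ slightly above $\ell$ earns nearly $9(10-\ell)\alpha_i$. Hence $m\ge N(10-\ell)$. This rules out $c>a$. So $a=\ell$ and $11-\ell\ge2(10-\ell)$, which gives $a=\ell\ge9>b$.

Let $R$ be the best rival offer to type 2. Holding $b$ fixed, consider two deviations.

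- Raise $a$ slightly above $\ell$. In the limit, this earns $9(11-\ell)\alpha_i$ on type 1 and loses $\ell\Pr(R\le\ell)$ on type 2.
- Set $a=0$ and $c$ slightly above $\ell$. In the limit, this earns $9(10-\ell)\alpha_i>0$ on type 1 and loses at most $\ell\Pr(R<\ell)$ on type 2.

The original action earns $9(11-\ell)\alpha_i/N$ on type 1. Its loss on type 2 is
$$\ell\,Q_2(\ell)\ \ge\ \frac1N\,\ell\Pr(R\le\ell)+\Big(1-\frac1N\Big)\ell\Pr(R<\ell).$$
So mixing the two deviations with weights $1/N$ and $1-1/N$ is strictly better, a contradiction.

*Step 4. We show that $a<10$ almost surely for every firm.* Consider an action with $a=10\ge c$, and fix the rivals' actions. Let $n$ rivals have $v_1=10$, and let $n'$ rivals have $a=10$. By Steps 2 and 3, almost surely no rival offers more than 10, $n\ge1$, and $n'\le n$. The action earns
$$\frac9{n+1}-\frac{10}{n'+1}$$
from types 1 and 2. Compare it with setting $a=c=0$ and keeping $b$.

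If $n'\ge1$, the displayed payoff is negative, while the deviation earns zero from these types. If $n'=0$, the displayed payoff is at most $-11/2$, while the deviation earns at least $-5$. The deviation is strictly better in both cases.

*Step 5. We derive a contradiction.* No firm earns anything on type 1, since an offer below 10 never wins and an offer of 10 has $c=10>a$.

An action with $b<a<10$ and $Q_2(a)>0$ is improved by setting $a=0$. This lowers the loss on type 2 and leaves the profit on type 1 at zero. So almost surely, every firm that serves type 2 has $v_2=b$. Because $v_2\ge b$ for all firms, the firms that serve type 2 are then exactly those that serve type 3.

By (2), almost every equilibrium action earns $(4-2b)Q_3(b)$. Equilibrium payoffs are nonnegative, so the winning offer to type 3 is almost surely at most 2. Hence $b\le2$ almost surely for all firms.

A firm can now set $a$ slightly above 10, $b$ slightly above 2, and $c=0$. It serves all three types and earns nearly $9-10+2=1$. So every firm's equilibrium payoff is at least 1. It follows that $b<2$ and $Q_3(b)\ge1/4$ almost surely. By Lemma 2, all firms have an atom at a common lowest offer $\ell<2$ to type 3, and firm $i$'s payoff is $(4-2\ell)\alpha_i/N$.

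Finally, let firm $i$ set $a=c=0$ and $b$ slightly above $\ell$. Since every rival has $v_2\ge v_3$, we have $Q_2(b)\le Q_3(b)$. The firm therefore earns at least $(4-2b)Q_3(b)$, which converges to $(4-2\ell)\alpha_i$ as $b\downarrow\ell$. This exceeds its equilibrium payoff, a contradiction. ∎

**Proof of Proposition 4(ii).** Measure each type's utility relative to no trade, and divide both her utility and the profit on her by $p_0(\theta)$. The type weights become $P(\theta)p_0(\theta)$, which are proportional to $9:1:1$. A contract with premium $q$ and benefit $y$ for a given peril now has utility $xy-q$ and profit $q-x'y$. Here $(x,x')$ is the entry for that type and plan in the first table of Section 3.

Given a menu $M$, let $a$, $b$ and $c$ be the maxima of $12y-q$, $5y-q$ and $11y-q$ over its contracts for perils $A$, $B$ and $C$, respectively. Contracts with $y=0$ count for every peril. These maxima are Borel functions of $M$. Since premiums are nonnegative, the three types obtain $\max\{a,c\}$, $\max\{a,b\}$ and $b$.

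Let $\widehat M$ consist of $0$ and the three contracts with $y=1$ and premiums $12-a$, $5-b$ and $11-c$. It gives every type the same utility as $M$, and its payoff is proportional to (2). We check that it earns at least as much as $M$ on each type.

- On type 2, profit is minus her utility under either menu.
- On type 3, an optimal contract in $M$ for peril $B$ earns $4y-b\le4-b$.
- On type 1, an optimal contract for peril $A$ requires $a\ge c$ and earns $11y-a\le m$. An optimal contract for peril $C$ earns $10y-c\le m$.
- A contract for a peril to which type 1 or type 3 is not exposed is optimal for her only if its premium and her utility are both zero. It then earns zero, while $\widehat M$ earns a positive amount on her.

Replacing $M$ by $\widehat M$ therefore weakly raises the firm's payoff and leaves every rival's payoff function unchanged. Every action of the plan market is available as a menu because $K\ge3$. So the image of an equilibrium of the insurance market under $M\mapsto(a,b,c)$ would be an equilibrium of the plan market. By part (i), none exists. ∎
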